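\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}_C}
\newcommand{\SU}{\mathcal{SU}_C}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\git}{/\!/}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
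\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The torsion order of the fundamental map]{The torsion order of the fundamental map of $\mathcal{SU}_C(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$ and let $r\ge 2$. Bolognesi and Brivio showed that the moduli spaces $\UU(r,0)$ and $\SU(r)$ are birationally fibered, over $C^{(rg)}$ and $\PP^{(r-1)g}$, in the rational varieties $(\PP^{r-1})^{rg}\git PGL(r)$. We prove that these fibrations are not birationally trivial, even stably, unless $g=r=2$. More precisely, the torsion order of the generic fiber is exactly $r$, except when $g=2$ and $r$ is a power of $2$, where it is exactly $r/2$. Outside one hyperelliptic case we also find the least degree of a cover of the base that trivializes the fibration, and deduce that for $rg>6$ the fibration of $\SU(r)$ determines $C$.
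\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $C$ is a smooth projective complex curve of genus $g\geq 2$, possibly hyperelliptic, $r\geq 2$ is an integer and $n=rg$. We write $\UU(r,d)$ for the moduli space of semi-stable bundles of rank $r$ and degree $d$, $\SU(r,L)$ for the subspace of bundles with determinant $L$, and $\SU(r)=\SU(r,\cO_C)$. By King and Schofield \cite{KS}, $\SU(r,L)$ is rational if $r$ and $\deg L$ are coprime. In degree zero, the classical rational example is $\SU(2)\simeq\PP^3$ for $g=2$ \cite{NR}.

A twist by a suitable line bundle of degree $g$ identifies $\UU(r,0)$ with $\UU(r,n)$, and $\SU(r)$ with $\SU(r,L)$ for any given $L\in\Pic^n(C)$. A general bundle $F$ in these spaces has $r$ independent sections, which become dependent along a divisor $\DD_F$ of degree $n$. The assignment $F\mapsto\DD_F$ is the \emph{fundamental map}
\begin{equation}\label{phi}
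\Phi\colon M\dra B,\qquad (M,B)=\bigl(\UU(r,n),\,C^{(n)}\bigr)\ \text{ or }\ \bigl(\SU(r,L),\,|L|\bigr).
\end{equation}
The main theorem of Bolognesi and Brivio \cite{BB1} (see also \cite{BB2}, and \cite{AB} for $r=2$) says that its general fiber is birational to
$$Y=(\PP^{r-1})^{n}\git PGL(r).$$
The variety $Y$ is rational. So if $\Phi$ were birationally a product, then $\SU(r)$ would be rational and $\UU(r,0)$ would be birational to the product of $J(C)$ with a projective space. Whether this happens depends on the generic fiber of $\Phi$, a variety over the field $\CC(B)$, and cannot be read off from the closed fibers.

We decide this question for all $g$, $r$, $C$ and $L$, by computing the \emph{torsion order} of the generic fiber. This is the least positive multiple of the diagonal that admits a decomposition (see Sect.~\ref{sec:twist}). It equals $1$ for rational, stably rational and retract rational varieties. Put
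$$\tau(g,r)=\begin{cases} r/2 & \text{if $g=2$ and $r$ is a power of $2$,}\\ r&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{main}
Let $\Phi$ be either of the maps \eqref{phi}, and let $X$ be a smooth projective model of its generic fiber. Then $X$ is unirational over $\CC(B)$ and its torsion order is exactly $\tau(g,r)$. Moreover:
\begin{enumerate}
\item if $(g,r)=(2,2)$, then $\Phi$ is birationally trivial;
\item if $(g,r)\neq(2,2)$, then $X$ is not retract rational over $\CC(B)$; in particular $M\times\PP^a$ is never birational over $B$ to $B\times\PP^b$;
\item every dominant, generically finite map $B\times\PP^b\dra M\times\PP^a$ over $B$ has degree divisible by $\tau(g,r)$.
\end{enumerate}
\end{theorem}

One can then ask how large a cover of $B$ is needed to trivialize $\Phi$. Let $\cD\subset C\times B$ be the universal divisor, which has degree $n$ over $B$. We call $\Phi$ \emph{special} if $r=2$, $C$ is hyperelliptic and $B=|L|$ with $L=g\cdot g^1_2$.

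\begin{theorem}\label{cover}
The pull-back of $\Phi$ to $\cD$ is birationally trivial. Assume that $(g,r)\ne(2,2)$ and that $\Phi$ is not special, and let $B'\to B$ be a dominant, generically finite map of irreducible varieties, of degree $d$.
\begin{enumerate}
\item If $d<n$, the generic fiber of the pull-back of $\Phi$ to $B'$ still has torsion order $\tau(g,r)$.
\item The same holds if $d=n>6$ and $B'$ is not birational to $\cD$ over $B$.
\end{enumerate}
\end{theorem}

For $\SU(r)$, neither the base nor the closed fibers depend birationally on $C$. The fibration nevertheless determines the curve.

\begin{corollary}\label{torelli}
Let $\Phi\colon \SU(r,L)\dra |L|$ and $\Phi'\colon\mathcal{SU}_{C'}(r',L')\dra|L'|$ be non-special fundamental maps, with $rg>6$. If some birational map
$$\SU(r,L)\times\PP^a\dra \mathcal{SU}_{C'}(r',L')\times\PP^b$$
covers a birational map $|L|\dra|L'|$, then $r=r'$ and $C\simeq C'$.
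\end{corollary}

These are statements about the fibration. They exclude any proof of the rationality of $\SU(r)$ by trivializing $\Phi$, but they do not decide whether the total space is rational.

\smallskip

The generic fiber of $\Phi$ is a twisted form of $Y$, and the closest earlier work concerns such forms for $r=2$. Florence and Reichstein \cite{FR} showed that forms of $\overline{\mathcal M}_{0,n}$ over infinite fields are unirational, that they are rational for odd $n$, and that for even $n\geq 6$ they need not be retract rational. Hassett, Tschinkel and Zhang \cite{HTZ} studied the obstructions coming from the Picard lattice. For $r=2$ the qualitative part of Theorem~\ref{main} is therefore close to these papers, once the generic fiber is identified.

The lattices that we meet in higher rank are those of multinorm one tori, whose retract rationality was studied by Endo \cite{En} and by Hasegawa, Kanai and Oki \cite{HKO}. Our Proposition~\ref{lattice} is a quantitative statement of the same kind. The slice used in Proposition~\ref{slice} adapts an idea of Florence \cite{Fl}, and the description of moduli spaces by elementary transformations also appears in \cite{HL}. The main new points are the divisibility in Proposition~\ref{lattice} and the matching upper bound in Proposition~\ref{upper}.

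\medskip

\textbf{Description of contents.}

Section~\ref{sec:twist} introduces the twisted forms of $Y$ and recalls the torsion order. In Section~\ref{sec:fund} we identify the generic fiber of $\Phi$. Section~\ref{sec:cycles} bounds its torsion order from above and Section~\ref{sec:pic} from below. The statements above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:coble} spells them out for the Coble hypersurfaces.

\section{Twisted configuration spaces}\label{sec:twist}

The quotient $Y$ is taken for the symmetric linearization, so $\fS_n$ acts on it. A configuration is stable if and only if every vector subspace of dimension $s$, $0<s<r$, contains fewer than $sg$ of its points \cite[Ch.~II]{DO}. We fix an $\fS_n$-equivariant projective resolution $\widetilde Y\to Y$ which is an isomorphism over the smooth locus.

Each $r$-element subset of $\{1,\dots,n\}$ gives an $r\times r$ minor, and these minors cut out distinct irreducible divisors on $(\PP^{r-1})^n$. Let $U^\circ$ be the open set where no minor vanishes, i.e. where the points are \emph{in general position}. Let $U'$ be the open set where at most one minor vanishes. Since $n\geq r+2$, every configuration in $U'$ contains a projective frame. Points of $U^\circ$ are stable, so $U^\circ$ is a principal $PGL(r)$-bundle over a smooth open subset $Y^\circ\subset Y$.

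Put $\Lambda=\{x\in\ZZ^n \ : \ r \text{ divides } \sum x_i\}$. A \emph{permutation lattice} for a group is a lattice with a basis permuted by the group.

\begin{lemma}\label{picseq}
If $(g,r)\neq(2,2)$, there is an exact sequence of $\fS_n$-lattices
$$0\to P\to\Pic(\widetilde Y)\to\Lambda\to 0$$
in which $P$ is a permutation lattice.
\end{lemma}

\begin{proof}
For a configuration in $U'$, a subspace of dimension $s\leq r-2$ contains at most $s$ points, and a hyperplane contains at most $r$ points. As $r<(r-1)g$ for $(g,r)\neq(2,2)$, the configuration is stable. Hence $U'$ is a principal $PGL(r)$-bundle over a smooth open subset $Y'\subset Y$.

The complement of $U'$ has codimension at least $2$. So $U'$ has only constant invertible functions, and $\Pic(U')=\ZZ^n$. Each line bundle on $U'$ has a unique $SL(r)$-linearization, and the center acts trivially exactly for the classes in $\Lambda$. Thus $\Pic(Y')=\Lambda$. The kernel of $\Pic(\widetilde Y)\to\Pic(Y')$ is freely generated by the divisorial components of $\widetilde Y\setminus Y'$.
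\end{proof}

\begin{definition}
Let $K\supset\CC$ be a field and $A$ an \'etale $K$-algebra of degree $n$. We denote by $Y_A$, $Y_A^\circ$, $U_A^\circ$ the twists of $\widetilde Y$, $Y^\circ$, $U^\circ$ by the $\fS_n$-torsor associated to $A$, and by $\Gamma_A\subset\fS_n$ the Galois group of $A$.
\end{definition}

Thus $Y_A$ is smooth, projective and geometrically rational, and the Galois group of $K$ acts on its geometric Picard group $\Pic(\widetilde Y)$ through $\Gamma_A$. The variety $U_A^\circ$ is open in the Weil restriction $R_{A/K}\PP^{r-1}$, which is $K$-rational. Therefore $Y_A$ is $K$-unirational.

The map $U^\circ_A\to Y_A^\circ$ is a $PGL(r)$-torsor. It follows that $Y_A^\circ$ is the fine moduli space of Severi--Brauer varieties of dimension $r-1$ equipped with an $A$-point in general position. For a field $k\supset K$ and $x\in Y^\circ_A(k)$, we write $S_x$ for the corresponding Severi--Brauer variety over $k$. We fix a point $x_0$ in the image of $U_A^\circ(K)$, so that $S_{x_0}=\PP^{r-1}$.

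\begin{definition}
Let $X$ be a smooth projective geometrically rational $K$-variety with a point $x_0\in X(K)$ and generic point $\eta$. Its \emph{torsion order} $\Tor(X)$ is the order of $\eta-x_0$ in $\CH_0(X_{K(X)})$.
\end{definition}

We use the following standard facts; see \cite{CL}, \cite{Ka} and \cite[\S1]{CTP}.
\begin{itemize}
\item[(T1)] $\Tor(X)$ is the least $N\geq1$ such that $N\Delta_X$ is rationally equivalent to $N[X\times x_0]+Z$, with $Z$ supported on $D\times X$ for some divisor $D\subset X$.
\item[(T2)] $\Tor(X)$ is independent of $x_0$ and is a stable birational invariant. It equals $1$ if $X$ is retract rational.
\item[(T3)] $\Tor(X)$ divides the degree of every dominant, generically finite map $\PP^b_K\dra X$.
\item[(T4)] If $K'/K$ is finite, $\Tor(X)$ divides $[K':K]\cdot\Tor(X_{K'})$.
\end{itemize}

\section{The generic fiber of the fundamental map}\label{sec:fund}

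In this section $K=\CC(B)$ and $A=\CC(\cD)$. Note that $\cD$ is irreducible. Indeed, it is $C\times C^{(n-1)}$ if $B=C^{(n)}$. If $B=|L|$ it is a projective bundle over $C$, because $n\ge 2g$ and so $L$ is base point free. The next proof is the construction of \cite{BB1}, carried out over the whole base at once.

\begin{proposition}\label{generic}
The map $\Phi$ is defined and dominant, and its generic fiber is $K$-birational to $Y_A$.
\end{proposition}

\begin{proof}
Let $B^\circ\subset B$ be the dense open set of reduced divisors and let $\widehat B\subset C^n$ be the $\fS_n$-torsor of their orderings. The variety $Z=(\widehat B\times Y^\circ)/\fS_n$ is smooth over $B^\circ$ with irreducible fibers, hence irreducible. Its generic fiber is $Y_A^\circ$, and
$$\dim Z=\dim B+n(r-1)-(r^2-1)=\dim M.$$

Let $V=\CC^r$. To $(x_i)\in\widehat B$ and lines $v_1,\dots,v_n\subset V$ we associate the bundle
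$$V\otimes\cO_C\subset F\subset V\otimes\cO_C(\textstyle\sum x_i)$$
of sections whose polar part at $x_i$ lies in $v_i$. Its determinant is $\cO_C(\sum x_i)$, and $\chi(F)=r$. The condition $h^0(F)=r$ defines an open subset $Z'\subset Z$.

Suppose that $h^0(F)=r$. Then $F$ is semi-stable: a subbundle of rank $s$ and slope $>g$ would have more than $s$ independent sections, whereas $H^0(F)\otimes\cO_C\to F$ is injective. Moreover $F$ determines the point of $Z'$, since $V=H^0(F)$, $\sum x_i=\DD_F$, and $v_i$ is the kernel of the evaluation at $x_i$. We obtain an injective morphism $Z'\to M$ whose composition with $\Phi$ is the projection to $B$. It is birational as soon as $Z'\neq\emptyset$.

To check this, fix $L\in\Pic^n(C)$. The tuples $(L_1,\dots,L_r)\in\Pic^g(C)^r$ with product $L$ form an irreducible variety of dimension $(r-1)g=\dim|L|$. For a general tuple, each $L_j$ has a unique effective divisor $D_j$. The map $(L_j)\mapsto\sum D_j\in|L|$ has finite fibers, so it is dominant, and in general $\sum D_j$ is reduced. Assigning the $j$-th coordinate line to the points of $D_j$ gives $F=\bigoplus L_j$, with $h^0(F)=r$. By semicontinuity $h^0(F)=r$ also for a general choice of lines over this divisor.
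\end{proof}

\begin{lemma}\label{monodromy}
If $\Phi$ is not special, then $\Gamma_A=\fS_n$. If $\Phi$ is special, then $\Gamma_A$ contains $g$ disjoint transpositions.
\end{lemma}

\begin{proof}
This is clear for $B=C^{(n)}$. Let $B=|L|$. If $L$ maps $C$ birationally onto its image, the monodromy of a general hyperplane section is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. This covers $r\geq3$, where $L$ is very ample.

For $r=2$ the image is a non-degenerate curve in $\PP^g$, so it has degree at least $g$. If the map is not birational, it is therefore a double cover of a rational normal curve, and $\Phi$ is special. In that case the divisors of $|L|$ are the preimages of sets of $g$ points of $\PP^1$. Moving one of these points around a branch point exchanges its two preimages and fixes all the others.
\end{proof}

\section{Zero-cycles and Severi--Brauer varieties}\label{sec:cycles}

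In this section and the next, $A$ is any \'etale algebra of degree $n=rg$ over a field $K\supset\CC$.

\begin{lemma}\label{join}
Let $k\supset K$ be a field, $T\subset\mathbb A^1_k$ an open subset, and $\cS\to T$ a Severi--Brauer scheme of relative dimension $r-1$ which has a section over $T\times_K\Spec A$. Let $x,x'\in Y_A^\circ(k)$, and assume that $S_x\simeq\cS_t$ and $S_{x'}\simeq\cS_{t'}$ for distinct $t,t'\in T(k)$. Then $x=x'$ in $\CH_0((Y_A)_k)$. In particular this holds whenever $S_x\simeq S_{x'}$.
\end{lemma}

\begin{proof}
Over $T\times_K\Spec A$ the scheme $\cS$ is the projectivization of a vector bundle. This bundle is trivial, because the coordinate ring is a product of principal ideal domains. The $A$-points defining $x$ and $x'$ are then represented by two vectors in $(A\otimes_K k)^r$. Interpolating linearly between them gives a family of $A$-points of $\cS$, which are in general position near $t$ and $t'$. So $x$ and $x'$ are the images of two rational points under a morphism $\PP^1_k\to (Y_A)_k$. For the last assertion, take a constant family.
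\end{proof}

\begin{proposition}\label{upper}
$\Tor(Y_A)$ divides $\tau(g,r)$. If $(g,r)=(2,2)$, then $Y_A\simeq\PP^1_K$.
\end{proposition}

\begin{proof}
If $(g,r)=(2,2)$, then $Y_A$ is a conic with a rational point.

In general, let $k=K(Y_A)$. The variety $S_\eta$ is split by an extension $k'/k$ of degree dividing $r$. By Lemma~\ref{join}, $\eta-x_0$ vanishes over $k'$. Pushing forward to $k$, we see that $\Tor(Y_A)$ divides $r$.

Now let $g=2$ and let $r=2s$ be a power of $2$. We have to show that $s(\eta-x_0)=0$. By (T4) and the previous paragraph we may replace $K$ by an extension of odd degree, and so assume that $\Gamma_A$ is a $2$-group. As $n=4s$ is a power of $2$, a Sylow $2$-subgroup of $\fS_n$ preserves a partition into four blocks of size $s$. The set of blocks defines an \'etale subalgebra $A_0\subset A$ of degree $4$.

Over $\bar k$, the four blocks of the generic configuration span subspaces $V_1,\dots,V_4$ of $\bar k^{\,r}$ of dimension $s$, any two of which are complementary. Write $V_3$ and $V_4$ as graphs of isomorphisms $\phi_3,\phi_4\colon V_1\to V_2$. The lines of $\PP^{r-1}$ that meet all four $\PP(V_i)$ are those spanned by $v$ and $\phi_3(v)$, where $v$ is an eigenvector of $\phi_3^{-1}\phi_4$. Since the configuration is generic, the eigenvalues are distinct. So there are exactly $s$ such lines, and the Galois group permutes them. Let $k_1,\dots,k_e$ be the fields of definition of representatives of the orbits, so that $\sum[k_i:k]=s$. It suffices to show that $\eta=x_0$ in $\CH_0$ over each $k_i$.

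Over $k_i$ we have a twisted line $Q\subset S_\eta$. It has the same Brauer class as $S_\eta$ \cite[\S5.3]{GS}, and its four distinct intersection points with the $\PP(V_j)$ form an $A_0$-point of $Q$. Let $Y^\circ_{A_0}$ be the twisted space of four distinct points on a line, and let $\cQ$ be its universal conic. Then $Q=\cQ_t$ for some $t\in Y^\circ_{A_0}(k_i)$. The rational points whose conic is split are dense, so we can choose one such point $t'\ne t$. By the case $(2,2)$, some neighborhood $T$ of $t$ and $t'$ in $(Y^\circ_{A_0})_{k_i}$ is isomorphic to an open subset of $\mathbb A^1_{k_i}$.

Let $\cS\to T$ be the Severi--Brauer scheme associated to $\cQ$ by the diagonal embedding $PGL(2)\to PGL(2s)$. It becomes a projective bundle over $A_0$, because $\cQ$ does, and hence it has a section over $A$. We have $\cS_{t'}\simeq\PP^{r-1}$. We also have $\cS_t\simeq (S_\eta)_{k_i}$, since these two varieties have the same dimension and the same Brauer class. Lemma~\ref{join} concludes the proof.
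\end{proof}

\begin{proposition}\label{slice}
If $A=K\times A'$, then $Y_A$ is $K$-rational.
\end{proposition}

\begin{proof}
Let $\mathbb T=R_{A'/K}\mathbb G_m$ act on $A$ by multiplication on the second factor. To a general $r$-dimensional subspace $V\subset A$ associate the $n$ coordinate functionals in $\PP(V^*)$. This is the Gelfand--MacPherson correspondence, and it identifies $Y_A$ birationally with $\operatorname{Gr}(r,A)/\mathbb T$.

Let $\ell\colon A\to K$ be the first projection and fix $u_1,\dots,u_g\in A$. Suppose that the map
\begin{equation}\label{mult}
V^g\to A,\qquad (v_i)\mapsto\textstyle\sum u_iv_i
\end{equation}
is bijective. Then there is a unique $y_V=(c_V,y'_V)\in K\times A'$ such that
$$\tr(y_Vu_iv)=\delta_{i2}\,\ell(v)\qquad\text{for all } v\in V,\ i=1,\dots,g.$$
Let $G\subset \operatorname{Gr}(r,A)$ be the open set where \eqref{mult} is bijective and $y_V'$ is invertible.

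We claim that $G\neq\emptyset$ for a suitable choice of the $u_i$. The conditions are open and $K$ is infinite, so an example over $\bar K$ is enough. Write $A\otimes\bar K=\bar K[z]/(f)$ with $f=z(z-z_1)\cdots(z-z_{n-1})$, where the $z_j$ are general and $\ell$ is evaluation at $0$. Take $V=\langle1,z,\dots,z^{r-1}\rangle$ and $u_i=z^{r(i-1)}$. Then \eqref{mult} is bijective, and $\tr(y_V\,\cdot\,)$ sends a polynomial of degree $<n$ to its coefficient of $z^r$. So $y_V(z_j)$ is the coefficient of $z^r$ in $f/((z-z_j)f'(z_j))$, which is non-zero. This proves the claim.

Since $y'_{tV}=t^{-1}y'_V$ for $t\in\mathbb T$, we have $G\simeq\mathbb T\times Z$ with $Z=\{V\in G:y'_V=1\}$. Hence $Y_A$ is birational to $Z$. For $c\in\mathbb A^1$ put
$$W_c=\{v\in A\ :\ \tr((c,1)u_iv)=\delta_{i2}\,\ell(v)\text{ for all } i\}.$$
The images of the $u_i$ in $A'$ are linearly independent, because \eqref{mult} is injective for some $V$ and $r\geq2$. So $W_c$ has codimension $g$ for every $c$. The map $V\mapsto(c_V,V)$ identifies $Z$ with the open subset of the Grassmann bundle $\{(c,V):V\subset W_c\}\to\mathbb A^1$ on which \eqref{mult} is bijective. Thus $Z$ is rational.
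\end{proof}

\section{The Picard lattice}\label{sec:pic}

The lower bound rests on the following lemma, which is well known for $N=1$ (see the appendix of \cite{Gi}).

\begin{lemma}\label{factor}
Let $N=\Tor(Y_A)$ and let $H\subset\Gamma_A$ be a subgroup. Then multiplication by $N$ on $\Pic(\widetilde Y)$ factors $H$-equivariantly through a permutation lattice.
\end{lemma}

\begin{proof}
Put $X=Y_A$ and $d=\dim X$, and take $Z$ and $D$ as in (T1). Let both sides of the decomposition act on a line bundle $l$ on $X_{\bar K}$. The cycle $X\times x_0$ acts by zero, so $Nl=p_{1*}(c_1(p_2^*l)\cap Z)$. The right-hand side is defined in $\CH_{d-1}(D_{\bar K})$, the free abelian group on the components of $D_{\bar K}$, and it depends on $l$ linearly and Galois-equivariantly. It is therefore invariant under the kernel of $\operatorname{Gal}(\bar K/K)\to\Gamma_A$. The invariants of this kernel form a permutation lattice for $\Gamma_A$, hence for $H$.
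\end{proof}

Fix a prime $p$ dividing $r$. Let $q$ be the largest power of $p$ dividing $r$, and put $m=n/q\geq2$. Observe that
\begin{equation}\label{exc}
(p,m)=(2,2)\iff g=2 \text{ and $r$ is a power of } 2.
\end{equation}
Identify $\{1,\dots,n\}$ with a disjoint union $\Omega=E_1\sqcup\dots\sqcup E_m$ of $\FF_p$-vector spaces of cardinality $q$. The group $E_1\times\dots\times E_m$ acts on $\Omega$ by translations. We call a subgroup $H$ of it \emph{admissible} if it surjects onto every product of at most three of the factors.

\begin{proposition}\label{lattice}
Let $H$ be admissible and let $0\to P\to\Pi\xrightarrow{\pi}\Lambda\to0$ be an exact sequence of $H$-lattices, where $P$ is a permutation lattice. Suppose that multiplication by $N$ on $\Pi$ factors through a permutation lattice. Then $q$ divides $N$ if $(p,m)\ne(2,2)$, and $q$ divides $2N$ if $(p,m)=(2,2)$.
\end{proposition}

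The proof needs two lemmas and some notation. For $W\subset\Omega$, let $[W]\in\ZZ^\Omega$ be the sum of the basis vectors indexed by $W$. For $x\in\QQ^\Omega$, let $\deg_jx$ be the sum of the coordinates of $x$ on $E_j$. Let $I\subset\Lambda$ be the lattice of vectors of total degree zero. Functions on $\Omega$ are extended linearly to $\ZZ^\Omega$, and $\FF_p$ is identified with $\frac1p\ZZ/\ZZ$.

Let $\Sigma$ be a basis of $P$ permuted by $H$, and let $s\colon I_\QQ\to\Pi_\QQ$ be an equivariant section of $\pi$. For $x\in I$, choose a lift $\tilde x\in\Pi$ and write
\begin{equation}\label{psi}
\tilde x-s(x)=\sum_{\sigma\in\Sigma}t_\sigma\,\sigma,\qquad \psi_\sigma(x):=t_\sigma \bmod\ZZ .
\end{equation}
The homomorphisms $\psi_\sigma\colon I\to\QQ/\ZZ$ do not depend on the lifts, and they satisfy $\psi_{h\sigma}(hx)=\psi_\sigma(x)$.

\begin{lemma}\label{normal}
The section $s$ can be chosen so that, for each $H$-orbit in $\Sigma$, either all its $\psi_\sigma$ vanish, or there are non-zero linear forms $f_j\colon E_j\to\FF_p$, $j=1,\dots,m$, with the following properties for every $\sigma$ in the orbit:
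\begin{enumerate}
\item $\psi_\sigma$ is induced by a function $\Omega\to\FF_p$ whose restriction to each $E_j$ is $f_j$ plus a constant;
\item $f_1(h_1)=\dots=f_m(h_m)$ for all $h=(h_j)$ in the stabilizer $H_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $s$ and fix $\sigma$. Then $\psi_\sigma$ is induced by some function $f\colon\Omega\to\QQ/\ZZ$. Since $\psi_\sigma$ is $H_\sigma$-invariant, for $h\in H_\sigma$ the difference $\chi(h)=f(hy)-f(y)$ is independent of $y\in\Omega$. Thus $\chi$ is a character of $H_\sigma$. It takes values in $\FF_p$, and $\chi(h)=0$ whenever some $h_j$ is zero. So there are linear forms $f_j$ on $E_j$ with $f_j(h_j)=\chi(h)$ for $h\in H_\sigma$. They are all non-zero if $\chi\ne0$, and we take them all zero if $\chi=0$.

Let $f'\colon\Omega\to\FF_p$ be equal to $f_j$ on $E_j$. Then $f-f'$ is constant on $H_\sigma$-orbits, so it lifts to an $H_\sigma$-invariant function $u\colon\Omega\to\QQ$. Replace $s$ by the equivariant section
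$$x\mapsto s(x)+\sum_{h\in H/H_\sigma}u(h^{-1}x)\,h\sigma .$$
Now $\psi_\sigma$ is induced by $f'$, and $\psi_{h\sigma}$ by a translate of $f'$. Also $H_{h\sigma}=H_\sigma$, since $H$ is abelian. The other orbits are unaffected, so we can treat the orbits one at a time.
\end{proof}

Fix such a section, and consider the $H$-invariant vector
$$w=\tfrac1q\bigl([E_1]-[E_2]\bigr)\in I_\QQ .$$
For a subgroup $G\subset H$, let $G_j$ be its image in $E_j$ and put
$$k_j=[E_j:G_j],\qquad \kappa=\kappa(G)=\min\bigl(k_1,\max_{j\geq2}k_j\bigr).$$

\begin{lemma}\label{divis}
Let $G\subset H$ be a subgroup.
\begin{enumerate}
\item If $e\in\Lambda$ is $G$-invariant, then $\deg_1e\in(q/\kappa)\ZZ$.
\item If $\lambda\colon\Pi\to\ZZ$ is a $G$-invariant homomorphism, then $[H:G]\,\lambda(s(w))$ lies in $\kappa\ZZ$ if $(p,m)\neq(2,2)$, and in $\frac12\kappa\ZZ$ if $(p,m)=(2,2)$.
\end{enumerate}
\end{lemma}

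\begin{proof}
(1) The $G$-orbits in $E_j$ have $q/k_j$ elements, so $q/k_j$ divides $\deg_je$. Also $q$ divides $\sum_j\deg_je$. Hence $\deg_1e$ is divisible both by $q/k_1$ and by $q/\max_{j\geq2}k_j$.

(2) Since $H$ is admissible, $k_uk_v$ divides $[H:G]$ whenever $u\ne v$. The number $\kappa$ divides $k_1$, and it divides some $k_j$ with $j\geq2$. Therefore
$$c=[H:G]/\kappa,\qquad c_1=c/k_1,\qquad c_2=c/k_2$$
are integers. For $j=1,2$ choose a complementary subspace $W_j$ of $G_j$ in $E_j$, and put
$$x=c_1[W_1]-c_2[W_2]\in I .$$
The average of $x$ over $G$ is $cw$. So \eqref{psi} gives
$$c\,\lambda(s(w))=\lambda(s(x))\equiv-\sum_{\sigma\in\Sigma}\lambda(\sigma)\,\psi_\sigma(x)\pmod\ZZ .$$
The right-hand side is killed by $p$, which settles the case $(p,m)=(2,2)$.

Assume from now on that $(p,m)\neq(2,2)$. As $\lambda$ is constant on $G$-orbits, it suffices to prove that
\begin{equation}\label{orbit}
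\sum_{\sigma'\in G\sigma}\psi_{\sigma'}(x)=0
\end{equation}
for each $\sigma\in\Sigma$. We may assume that the $H$-orbit of $\sigma$ is of the second kind in Lemma~\ref{normal}.

\emph{Case $G=H$.} The function $h\mapsto\psi_{h\sigma}(x)=\psi_\sigma(h^{-1}x)$ is an affine function on the $\FF_p$-vector space $H/H_\sigma$. By Lemma~\ref{normal}(2) and admissibility, this space has at least $p$ elements, and at least $p^2$ if $m\geq3$. So it has more than two elements. The sum of an affine function over such a space is zero.

\emph{Case $G\neq H$.} Here $p$ divides $c$. This is clear if $\kappa=1$, and otherwise $p$ divides $k_1$, which divides $c$. Since $\deg_1x=-\deg_2x=c$, the constants in Lemma~\ref{normal}(1) do not contribute. Hence, for all $\sigma'\in G\sigma$,
$$\psi_{\sigma'}(x)=c_1\sum_{y\in W_1}f_1(y)-c_2\sum_{y\in W_2}f_2(y).$$
If $p$ is odd, both sums vanish. If $p=2$ and $G\sigma\neq\{\sigma\}$, then \eqref{orbit} is a sum of an even number of equal elements of $\FF_2$.

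There remains the case $p=2$, $m\ge3$, $G\subset H_\sigma$. Given $u\neq v$, choose a third index $l$. The image of $G$ in $E_u\times E_v\times E_l$ lies in
$$\{(h_u,h_v,h_l)\in G_u\times G_v\times E_l\ :\ f_l(h_l)=f_u(h_u)\}.$$
This subgroup has index $2k_uk_v$, because $f_l\neq0$. By admissibility, $2k_uk_v$ divides $[H:G]$. It follows that $c_1$ and $c_2$ are even, and $\psi_\sigma(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lattice}]
Write the permutation lattice of the factorization as $\bigoplus_i\ZZ[H/G^{(i)}]$. Then there are $G^{(i)}$-invariant homomorphisms $\lambda_i\colon\Pi\to\ZZ$ and $G^{(i)}$-invariant elements $e_i\in\Pi$ such that
$$Nz=\sum_i\sum_{h\in H/G^{(i)}}\lambda_i(h^{-1}z)\,he_i\qquad\text{for all } z\in\Pi_\QQ .$$
Take $z=s(w)$, which is $H$-invariant, and apply the $H$-invariant form $\deg_1\circ\,\pi$. Since $\deg_1w=1$, we get
$$N=\sum_i\,[H:G^{(i)}]\,\lambda_i(s(w))\cdot\deg_1\pi(e_i).$$
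By Lemma~\ref{divis} each term lies in $q\ZZ$, or in $\frac12q\ZZ$ if $(p,m)=(2,2)$.
\end{proof}

\begin{theorem}\label{forms}
Assume that $\Gamma_A$ contains the alternating group $\fA_n$, or that $r=2$ and $\Gamma_A$ contains $g$ disjoint transpositions. Then $\Tor(Y_A)=\tau(g,r)$.
\end{theorem}

\begin{proof}
Put $N=\Tor(Y_A)$. By Proposition~\ref{upper} we may assume $(g,r)\neq(2,2)$, and we have to show that for each prime $p$ dividing $r$ the $p$-part of $\tau(g,r)$ divides $N$. By Lemmas~\ref{picseq} and~\ref{factor}, Proposition~\ref{lattice} and \eqref{exc}, it is enough to find an admissible subgroup in $\Gamma_A$.

If $r=2$, then $g$ disjoint transpositions generate $\prod E_j$, for a suitable labeling. So let $\Gamma_A\supset\fA_n$. If $q>2$, translations of $E_j$ are even permutations, and $\prod E_j\subset\fA_n$. If $q=2$ and $m\geq4$, the group $\fA_n\cap\prod E_j$ is admissible.

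The only case left is $q=2$, $m=3$, that is $(g,r)=(3,2)$. Here we use the Klein group $H=\langle(12)(34),(12)(56)\rangle$ directly; compare \cite{HTZ}. For $G\subset H$, the group $H^1(G,\Lambda)$ is the cokernel of the degree map $(\ZZ^6)^G\to\ZZ/2$. It is $\ZZ/2$ for $G=H$, and it is zero for cyclic $G$, which has a fixed point. For a permutation lattice $P$, Shapiro's lemma shows that $H^2(H,P)$ is detected on cyclic subgroups. So the connecting map $H^1(H,\Lambda)\to H^2(H,P)$ given by Lemma~\ref{picseq} vanishes, and $H^1(H,\Pic(\widetilde Y))$ surjects onto $\ZZ/2$. Permutation lattices have trivial $H^1$, so $N$ kills this group by Lemma~\ref{factor}. Hence $N$ is even.
\end{proof}

\section{The birational type of the fibration}\label{sec:proofs}

We return to $K=\CC(B)$ and $A=\CC(\cD)$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{generic}, $X$ is birational to $Y_A$, which is $K$-unirational. Lemma~\ref{monodromy} and Theorem~\ref{forms} give $\Tor(X)=\tau(g,r)$. Assertion (1) is contained in Proposition~\ref{upper}. Since $\tau(g,r)>1$ for $(g,r)\ne(2,2)$, assertion (2) follows from (T2). Assertion (3) follows from (T2) and (T3), applied to $X\times\PP^a$.
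\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
The $A$-algebra $A\otimes_KA$ has $A$ as a factor, so the first assertion follows from Proposition~\ref{slice}.

Put $K'=\CC(B')$ and let $\widehat A$ be the Galois closure of $A/K$. The generic fiber of the pull-back is birational to $Y_{A\otimes K'}$. By Lemma~\ref{monodromy}, the group $\Gamma_{A\otimes K'}$ has index $[K'\cap\widehat A:K]\leq d$ in $\fS_n$, and $n\geq6$. A subgroup of index less than $n$ contains $\fA_n$, and then Theorem~\ref{forms} applies. This proves (1).

In (2), the only other possibility is that the index equals $n=d$. Then $K'\subset\widehat A$. As $n\neq6$, a subgroup of index $n$ is the stabilizer of a point, so $K'\simeq A$ over $K$. This is excluded by hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torelli}]
Identify the function fields of $|L|$ and $|L'|$ with one field $K$. The two generic fibers are stably birational over $K$, so they become stably rational over the same finite extensions of $K$. Let $g'$ be the genus of $C'$. By Theorem~\ref{main} we have $(g',r')\ne(2,2)$. By Theorem~\ref{cover}, the least degree of such an extension is both $rg$ and $r'g'$, and the extension of this degree is unique up to isomorphism. So the two universal divisors are birational. They are projective bundles over $C$ and $C'$, hence $C\simeq C'$. Then $g=g'$ and $r=r'$.
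\end{proof}

\begin{remark}
If $\tau(g,r)=r$, the degree in Theorem~\ref{main}(3) is attained. Let $k=K(Y_A)$ and $S=S_\eta$. The field $k(S)$ is the function field of the quotient of $U_A^\circ$ by the stabilizer in $PGL(r)$ of a point of $\PP^{r-1}$. This stabilizer is a rational special group, so $k(S)$ is stably rational over $K$. The map of symmetric powers $S\times S^{(r-1)}\to S^{(r)}$ has degree $r$. The function field of its source is rational over $k(S)$, because symmetric powers of projective spaces are rational. Its target is rational over $k$ by \cite{KrS}. Taking the product with a projective space gives the required map.
\end{remark}

\section{The case of the Coble hypersurfaces}\label{sec:coble}

In the two cases with $n=6$, the fibers of $\Phi$ are classical modular varieties \cite[Sect.~6]{BB1}.

\subsection{The Coble sextic}

Let $g=2$ and $r=3$. The space $\SU(3)$ is a double cover of $\PP^8$ branched along the Coble--Dolgachev sextic. The variety $Y=(\PP^2)^6\git PGL(3)$ is a double cover of $\PP^4$ branched along the Igusa quartic, and its ramification divisor $R$ parametrizes six points on a conic \cite{DO}. By Proposition~\ref{generic}, the twist of $R$ defines a divisor $\mathcal R\subset\SU(3,L)$, birationally fibered over $|L|$ in Igusa quartics. For $L=\omega_C^{3}$, Bolognesi and Brivio identify this with their fibration of the sextic.

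\begin{corollary}
The generic fiber of $\SU(3,L)\dra|L|\simeq\PP^4$ has torsion order $3$, and that of $\mathcal R\dra|L|$ has torsion order $2$. Neither fibration is stably birationally trivial.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem~\ref{main}. The Veronese embedding gives an $\fS_6$-equivariant birational map $(\PP^1)^6\git PGL(2)\dra R$. Since $\Gamma_A=\fS_6$, the second assertion is Theorem~\ref{forms} for six points on a line.
\end{proof}

\subsection{The Coble quartic}

Let $C$ be non-hyperelliptic of genus $3$ and let $r=2$. Then $\SU(2)$ is the Coble quartic in $\PP^7$, and $Y$ is the Segre cubic. Theorems~\ref{main} and~\ref{cover} give the following.

\begin{corollary}
For every $L\in\Pic^6(C)$, the generic fiber of the fibration of the Coble quartic in Segre cubics over $|L|\simeq\PP^3$ is unirational and has torsion order $2$. The least degree of a cover of $\PP^3$ over which this fibration becomes birationally trivial is $6$.
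\end{corollary}

\end{document}
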